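\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tinf}{\tau^\frown\langle\infty\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Computable categoricity relative to lattices and given chains of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Villano showed that every computable partial order with a computable partition embeds into the c.e.\ degrees so that some computable graph is computably categorical relative to the degrees in one part and to none in the other. We extend this to upper semilattices, and to distributive lattices whose categorical part is closed under meets. One embedding serves all partitions, and it can also be placed between $\mathbf{0}'$ and $\mathbf{0}''$. We then show that the embedding cannot be prescribed in advance: a nonempty subset of a finite chain is realized along every embedding if and only if it is an interval. Finally, we build a computably categorical graph that is not computably categorical relative to any nonzero degree.
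\end{abstract}
\maketitle

\section{Introduction}

Computable structure theory measures how hard it is to find an isomorphism between two presentations of a structure; see \cite{Mon21} for background, and \cite{Soa87} for the c.e.\ degrees. Our structures are countably infinite and have computable relational languages. We study how the difficulty changes when the presentations and the isomorphism have access to the same oracle.

\begin{definition}
A computable structure $\A$ is \textbf{computably categorical relative to} a degree $\mathbf{d}$ if every $\mathbf{d}$-computable copy of $\A$ is $\mathbf{d}$-computably isomorphic to $\A$. The set of such degrees is the \textbf{spectrum} $\Spec(\A)$. Given a map $h$ from a set $P$ to the degrees, $\A$ \textbf{realizes} $P_0\subseteq P$ \textbf{along} $h$ if $P_0=\{b\in P: h(b)\in\Spec(\A)\}$.
\end{definition}

Downey, Harrison-Trainor, and Melnikov \cite{DHM21} showed that a spectrum contains either all or none of the degrees above $\mathbf{0}''$, but can alternate along an infinite chain of c.e.\ degrees. Villano replaced the chain by a partial order.

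\begin{theorem}[Villano \cite{Vil24}]\label{villano}
For each computable partial order $P$ and computable $P_0\subseteq P$, there are an embedding $h$ of $P$ into the c.e.\ degrees and a computably categorical directed graph realizing $P_0$ along $h$.
\end{theorem}

She asked whether this holds for distributive lattices, and whether spectra can be nonmonotonic in $[\mathbf{0}',\mathbf{0}'')$. She later treated a $1$-generic degree \cite{Vil25}. In all of these results the degrees are built together with the structure. For given degrees, the closest earlier result is the following.

\begin{theorem}[Gonzalez, Valenzuela Morales, Villano \cite{GVV26}]\label{gvv}
For each c.e.\ degree $\mathbf{d}>\mathbf{0}$, some spectrum contains $\mathbf{0}$ and omits $\mathbf{d}$, and some spectrum contains $\mathbf{d}$ and omits $\mathbf{0}$.
\end{theorem}

Our main theorem extends Theorem \ref{villano}.

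\begin{theorem}\label{main}
Let $L$ be a computable distributive lattice and $\mathbf{c}$ a c.e.\ degree. There is an embedding $h$ of $L$ into the degrees that are c.e.\ in $\mathbf{c}$ and strictly between $\mathbf{c}$ and $\mathbf{c}'$, preserving joins and meets, with the following property. Every computable $L_0\subseteq L$ that is closed under binary meets is realized along $h$ by a computable directed graph that is computably categorical relative to $\mathbf{c}$.
\end{theorem}

\begin{corollary}\label{usl}
The same holds for every computable partial order and every computable upper semilattice, with $h$ preserving the order or the joins respectively, and with no closure condition on the computable subset.
\end{corollary}

The case $\mathbf{c}=\mathbf{0}$ contains Theorem \ref{villano}, with $h$ now independent of $P_0$. The case $\mathbf{c}=\mathbf{0}'$ answers Villano's second question positively. Her first question is settled for structures whose \textbf{orbit relation}, which holds of two tuples when an automorphism takes one to the other, is c.e. This class includes all rigid structures, and so the graphs of \cite{Vil24}.

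\begin{theorem}\label{iff}
Let $L$ be a computable distributive lattice and let $L_0\subseteq L$ be computable. Some computably categorical structure with c.e.\ orbit relation realizes $L_0$ along some lattice embedding into the c.e.\ degrees if and only if $L_0$ is closed under binary meets.
\end{theorem}

The strongest conceivable form of Theorem \ref{villano} would allow \emph{every} embedding $h$. For an alternating chain this is Question 4.3 of \cite{GVV26}. The answer is negative, already for three degrees. Call $P_0$ \textbf{convex} if $a\leq b\leq d$ and $a,d\in P_0$ imply $b\in P_0$.

\begin{theorem}\label{convex}
Every computable partial order has an embedding into the c.e.\ degrees along which computable structures realize only convex sets.
\end{theorem}

For finite chains there is no other obstruction. A degree $\mathbf{y}$ is $\mathbf{x}$\textbf{-dominated} if each $\mathbf{y}$-computable function is dominated by an $\mathbf{x}$-computable one.

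\begin{theorem}\label{given}
Let $\mathbf{x}_1\geq\dots\geq\mathbf{x}_m$ be c.e.\ degrees. There is a computable directed graph $\G$ with
\[
\{\mathbf{x}_1,\dots,\mathbf{x}_m\}\subseteq\Spec(\G)\subseteq\{\mathbf{y}\geq\mathbf{x}_m:\mathbf{y}\text{ is $\mathbf{x}_1$-dominated}\}.
\]
If $m=1$, the second inclusion is an equality.
\end{theorem}

\begin{corollary}\label{chains}
\leavevmode
\begin{itemize}
\item[(1)] A nonempty subset of a finite chain is realized along every embedding of the chain into the c.e.\ degrees if and only if it is an interval.
\item[(2)] Each c.e.\ degree is the only degree below $\mathbf{0}'$ in some spectrum.
\item[(3)] Some spectrum contains $\mathbf{0}'$ and no other degree $\leq\mathbf{0}''$.
\end{itemize}
\end{corollary}

Part (2) contains Theorem \ref{gvv}. For the degree $\mathbf{0}$ we can exclude all other degrees. Thus no nonzero degree preserves computable categoricity, which answers \cite[Question 3.8]{DHM21} and \cite[Question 4.2]{GVV26}.

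\begin{theorem}\label{zero}
There is a computable directed graph $\G$ with $\Spec(\G)=\{\mathbf{0}\}$.
\end{theorem}

Section \ref{informal} describes the ideas behind Theorem \ref{main}, and Section \ref{proof} proves it. Section \ref{meets} proves Corollary \ref{usl} and Theorem \ref{iff}. Section \ref{prescribed} proves the remaining results.

\section{Informal strategies}\label{informal}

\subsection{Embedding $L$}
We represent the elements $b\in L$ by computable sets $\hat b$, enumerate one set $A$, and let $h(b)$ be the degree of $D_b=C\oplus(A\cap\hat b)$, where $C\in\mathbf{c}$. Meets are preserved as in the Lachlan--Lerman--Thomason embedding of distributive lattices \cite[Chapter IX]{Soa87}: of two agreeing computations, we destroy at most one at a time.

\subsection{Being categorical, or not, relative to a degree}
The structure has columns $n$, each divided into levels $k$. Some levels have a time $r(n,k)$ attached to them. An oracle that can wait until time $r(n,k)$ can alter level $k$ of its copy, and an isomorphism must bound the altered levels of each column. So an oracle fails to make the structure categorical when it can wait long enough at levels that it cannot bound. This is a question about functions alone (Lemma \ref{clock}).

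To defeat a proposed bound $\Phi_e^{D_b}$, we wait for $\Phi_e^{D_b}(n)$ to converge and choose a level $k$ above its value. We then change $D_b$, so that $D_b$ can compute the time at which we finish.

\subsection{Interactions between strategies}
Finitely many oracles $D_a$ with $a\in L_0$ have higher priority than this strategy. If $a\geq b$, then $D_a$ must be able to bound $k$. The meet $d$ of these elements $a$ lies in $L_0$, so $d>b$, and one number from $\hat d\setminus\hat b$ informs all of them without disturbing $\Phi_e^{D_b}(n)$. If $a\not\geq b$, we wait until $D_a$ has declared how long it will wait, and then change $D_b$ without changing $D_a$. We treat these $a$ one after another. A strategy therefore never holds two numbers at once, and this is why meets survive.

\section{Proof of Theorem \ref{main}}\label{proof}

A computation that converges at stage $s$ has output and use less than $s$. The pairing function $\langle n,k\rangle$ is increasing in both arguments. We use the following form of the universality of graphs.

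\begin{lemma}[{\cite[Appendix A]{HKSS02}, \cite[Chapter VI]{Mon21}}]\label{graphs}
Every computable structure is effectively bi-interpretable with a computable directed graph. In particular, the two have the same spectrum.
\end{lemma}

\subsection{The structures}
Let $V$ be the group of finite subsets of $\omega$ under symmetric difference, written $+$. Let $\Gamma$ be the group of functions $g:\omega\to V$ with $g(k)=\emptyset$ for almost all $k$. Coding by translations in groups of finite sets is an idea we take from Turetsky \cite{Tur20}.

Fix a uniformly c.e.\ family $H=(H_{n,k})_{n,k\in\omega}$ of subgroups of $V$. We call $n$ a \textbf{column} and $k$ a \textbf{level}. For $v:\omega^2\to V$, define a structure $\A_v$ as follows. It has the elements $(n,g)\in\omega\times\Gamma$. A unary relation $U_n$ picks out column $n$, and for each $g'\in\Gamma$ a binary relation joins every $(n,g)$ to $(n,g+g')$. Whenever $u\in V$ and
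\[
g(k)+v(n,k)+u\in H_{n,k},
\]
we add one more element, joined to $(n,g)$ by a binary relation $\Lambda_{k,u}$, and say that $(n,g)$ \textbf{carries the label} $(k,u)$. This condition is c.e.\ in $v$, so $\A_v$ has a $v$-computable presentation. Let $\A(H)$ be $\A_v$ for $v$ constantly $\emptyset$.

A level $k$ is an \textbf{error} of $v$ in column $n$ if $v(n,k)\notin H_{n,k}$. We call $v$ \textbf{admissible} if it has finitely many errors in each column. A function $f$ \textbf{bounds} $v$ if, for every $n$, all errors in column $n$ are less than $f(n)$.

\begin{lemma}\label{criterion}
The orbit relation of $\A(H)$ is c.e. Moreover, $\A(H)$ is computably categorical relative to $Z$ if and only if every admissible $v\leq_T Z$ is bounded by some $f\leq_T Z$.
\end{lemma}

\begin{proof}
An isomorphism $\A_v\to\A(H)$ acts on column $n$ as translation by some $g_n\in\Gamma$. A sequence of translations preserves labels exactly when
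\begin{equation}\label{translate}
g_n(k)+v(n,k)\in H_{n,k}\quad\text{for all $n$ and $k$}.
\end{equation}
In that case it extends uniquely to an isomorphism, computably in $v$ and $(g_n)$. For $v$ constantly $\emptyset$, condition \eqref{translate} is c.e.\ in each $g_n$. A tuple involves only finitely many columns, so the orbit relation is c.e.

If \eqref{translate} holds, every error in column $n$ lies in the support of $g_n$. Conversely, if $f$ bounds $v$, then \eqref{translate} holds with $g_n(k)=v(n,k)$ for $k<f(n)$ and $g_n(k)=\emptyset$ otherwise. So for $v\leq_T Z$, the structure $\A_v$ is a copy of $\A(H)$ exactly when $v$ is admissible, and is $Z$-computably isomorphic to it exactly when some $f\leq_T Z$ bounds $v$.

It remains to see that each $Z$-computable copy $\M$ of $\A(H)$ is $Z$-computably isomorphic to some $\A_v$ with $v\leq_T Z$. Find $x_n\in U_n^{\M}$. For each $k$, search for a label $(k,u)$ carried by $x_n$, and put $v(n,k)=u$. Suppose some isomorphism $\M\to\A(H)$ takes each $x_n$ to $(n,g_n)$. Then the searches succeed and \eqref{translate} holds. Hence the map sending the translate of $x_n$ by $g$ to $(n,g)$ preserves labels, and it extends to a $Z$-computable isomorphism $\M\to\A_v$.
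\end{proof}

\begin{definition}
Let $r:\omega^2\to\omega$ be a partial function. A set $Z$ is \textbf{tame} for $r$ if for every total $p:\omega^2\to\omega$ with $p\leq_T Z$ there is a total $f\leq_T Z$ such that, for all but finitely many $n$,
\[
k\geq f(n)\text{ and }r(n,k)\!\downarrow\quad\Longrightarrow\quad p(n,k)<r(n,k).
\]
\end{definition}

\begin{lemma}\label{clock}
Let $C$ be c.e., and let $\rho$ be a partial $C$-computable function such that $\rho(n,k)\!\downarrow$ implies $\rho(n,k')\!\downarrow$ for all $k'\leq k$. There are a partial $C$-computable $r\geq\rho$ with the same domain and a family $H$ such that, for every $Z$, the structure $\A(H)$ is computably categorical relative to $Z$ if and only if $Z$ is tame for $r$.
\end{lemma}

\begin{proof}
Fix a functional computing $\rho$ from $C$. Call $s$ \textbf{bad} for $(n,k)$ if, for some $k'\leq k$, the computation $\rho(n,k')[s]$ diverges or $C$ changes below its use at stage $s+1$. If $\rho(n,k)\!\uparrow$, there are infinitely many bad stages. Otherwise let $r(n,k)$ be the first stage at which all these computations converge and are $C$-correct. Then $r(n,k)-1$ is the last bad stage. The function $r$ is partial $C$-computable, nondecreasing in $k$, and at least $\rho$.

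Let $H_{n,k}$ be generated by the singletons $\{i\}$ such that some $s\geq i$ is bad for $(n,k)$. Thus $H_{n,k}$ consists of the subsets of $[0,r(n,k))$ if $r(n,k)\!\downarrow$, and is $V$ otherwise.

Suppose $Z$ is tame and $v\leq_T Z$ is admissible. Apply tameness to $p(n,k)=\max(v(n,k)\cup\{0\})$. The resulting $f$ bounds the errors in almost all columns, and a finite modification of it bounds $v$. Lemma \ref{criterion} gives categoricity.

Suppose instead that $p$ witnesses that $Z$ is not tame. Increasing $p$, assume it is nondecreasing in $k$. For $e\leq n$, say recursively that $e$ \textbf{attacks} level $k$ of column $n$ if
\begin{itemize}
\item $\Phi_e^Z(n)$ converges within $k$ steps to a value at most $k$, and
\item for each $k'<k$ that $e$ attacked, some stage in $[p(n,k'),p(n,k))$ is bad for $(n,k')$.
\end{itemize}
Let $v(n,k)=\{p(n,k)\}$ if some $e\leq n$ attacks $k$, and $v(n,k)=\emptyset$ otherwise. Then $v\leq_T Z$. If $e$ attacks an error $k'$, then no stage $\geq p(n,k')$ is bad for $(n,k')$, so $e$ never attacks in that column again. Hence column $n$ has at most $n+1$ errors, and $v$ is admissible.

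Let $\Phi_e^Z$ be total, and let $f(n)$ exceed both the value and the running time of $\Phi_e^Z(n)$. There are $n\geq e$ and $k\geq f(n)$ with $r(n,k)\leq p(n,k)$. Suppose $e$ attacked no error below $k$. Then each level $k'<k$ that it attacked satisfies
\[
p(n,k')\leq r(n,k')-1<p(n,k).
\]
So $e$ attacks $k$, and $k$ is an error. In either case $e$ attacks an error, which is at least $\Phi_e^Z(n)$. Thus no $Z$-computable function bounds $v$, and categoricity fails.
\end{proof}

\subsection{Requirements}
Let $K$ be $L$ with a new least element $0$ and a new greatest element $1$.

\begin{lemma}\label{represent}
There are uniformly computable sets $\hat b$, for $b\in K$, such that $\hat 0=\emptyset$, the map $b\mapsto\hat b$ takes meets to intersections and joins to unions, and $\hat b\setminus\hat a$ is infinite whenever $b\not\leq a$.
\end{lemma}

\begin{proof}
Given $b\not\leq a$, we compute a prime filter containing $b$ and omitting $a$. Start with $(u,w)=(b,a)$ and consider each $z\in K$ in turn. If $u\wedge z\not\leq w$, accept $z$ and replace $u$ by $u\wedge z$. Otherwise reject $z$ and replace $w$ by $w\vee z$. By distributivity, $u\not\leq w$ is maintained, so the accepted elements form the desired filter. List these filters as $F_0,F_1,\dots$, each infinitely often, and put $\hat b=\{x:b\in F_x\}$.
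\end{proof}

Fix a c.e.\ set $C\in\mathbf{c}$. The whole construction is computable in $C$. It enumerates a set $A$, and we put $D_b=C\oplus(A\cap\hat b)$ and $h(b)=\deg D_b$. Clearly $h$ preserves joins and $h(0)=\mathbf{c}$. The requirements are
\begin{align*}
N_{a,a',i,j}&:\ \text{if $\Phi_i^{D_a}=\Phi_j^{D_{a'}}$ is total, then it is computable in $D_{a\wedge a'}$};\\
R_{b,d,e}&:\ \text{if $\Phi_e^{D_b}$ is total, complete a column $n$ of height greater than $\Phi_e^{D_b}(n)$}.
\end{align*}
Here $0<b<d$. Completion and height are defined below, and $d$ is a parameter of the strategy. We call $a$ the \textbf{first coordinate} of $N_{a,a',i,j}$.

List the $N$-requirements as $N_0,N_1,\dots$. Let $K_l$ be the finite sublattice generated by $0$, $1$, the first $l$ elements of $K$, and the elements mentioned in $N_0,\dots,N_l$. \textbf{Block} $l$ consists of $N_l$ followed by all $R_{b,d,e}$ with $b,d\in K_l$ and $e\leq l$. The blocks, in order, assign one requirement to each level of a tree of strategies.

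\subsection{Construction}
An $N$-strategy has outcomes $\infty$ and $w$, with $\infty$ to the left of $w$. An $R$-strategy has one outcome. A node has \textbf{higher priority} than $\alpha$ if it is to the left of $\alpha$ or is a proper initial segment of $\alpha$.

At stage $s$ we start at the root and follow outcomes. The stage ends when an $R$-strategy acts or we reach a node of length $s$. We then initialize all nodes to the right of the last node visited. If that node acted, we also initialize its proper extensions. A \textbf{large} number exceeds $s$ and all numbers chosen so far.

\subsection{$N$-strategies and outcomes}
Let $\tau$ work for $N_{a,a',i,j}$. Let $\ell(\tau,s)$ be the length of the longest initial segment on which $\Phi_i^{D_a}[s]$ and $\Phi_j^{D_{a'}}[s]$ converge and agree. The outcome is $\infty$ if $\ell(\tau,s)$ exceeds its values at all earlier $\tau$-stages, and is $w$ otherwise.

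\subsection{$R$-strategies and outcomes}
Let $\alpha$ work for $R_{b,d,e}$. Let $a_1,\dots,a_m$ list $0$ together with all $a\not\geq b$ that are first coordinates of $N$-strategies $\tau$ with $\tinf\subseteq\alpha$. The strategy performs the following steps in order, at most one per visit. It \textbf{acts} when it performs a step. While it is waiting, and after it has finished, it passes to its successor.

\smallskip
\textbf{Step 1}: Choose a large \textbf{marker} $x\in\hat d\setminus\hat b$, and then a large column $n>\max(x,m)$.

\textbf{Step 2}: Wait until $\Phi_e^{D_b}(n)[s]\!\downarrow$. Call this stage $k$. Enumerate $x$ into $A$ and choose a large marker $y_1\in\hat b\setminus\hat a_1$.

\textbf{Step $3_t$}, for $t=1,\dots,m$: Wait until $\ell(\tau,s)>\langle n,k\rangle$ for all $N$-strategies $\tau$ with $\tinf\subseteq\alpha$. Enumerate $y_t$ into $A$. If $t<m$, choose a large marker $y_{t+1}\in\hat b\setminus\hat a_{t+1}$. If $t=m$, declare column $n$ \textbf{complete}, with \textbf{height} $k$.
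\smallskip

When $\alpha$ is initialized, it cancels its marker and returns to Step 1. Complete columns stay complete. A marker is \textbf{live} until it is enumerated or cancelled.

\subsection{Verification}
The \textbf{true path} is the leftmost path visited infinitely often. By induction, each node on it is initialized finitely often and acts finitely often, so the path is infinite.

We record three facts about markers. At most one number enters $A$ at each stage. Each strategy has at most one live marker. Of two live markers, the one of higher priority was chosen earlier, since every action initializes all strategies of lower priority.

\begin{lemma}\label{meetlemma}
Every $N$-requirement is met. Hence $h$ preserves meets.
\end{lemma}

\begin{proof}
Let $\tau$ on the true path work for $N_{a,a',i,j}$, and suppose $\Phi_i^{D_a}=\Phi_j^{D_{a'}}$ is total. Then $\tinf$ is on the true path. Fix $s_0$ after which no node of higher priority than $\tinf$ acts. Given $z$, use $D_{a\wedge a'}$ to search for a $\tinf$-stage $s>s_0$ such that $\ell(\tau,s)>z$ and no marker in $\hat a\cap\hat a'$ chosen before stage $s$ enters $A$ at a stage $\geq s$.

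Such stages exist. Indeed, take a sufficiently long $R$-strategy on the true path, and let $s$ be the stage of its last Step 1. No marker chosen before $s$ enters $A$ from then on.

Call markers chosen before stage $s$ \emph{old}, and the others \emph{new}. We claim that at the start of every $\tinf$-stage $t\geq s$, both computations at $z$ have the value they had at $s$, and one of them has use below all live new markers. This is clear for $t=s$. Assume it for $t$, and let $t'$ be the next $\tinf$-stage. Markers chosen from stage $t$ on exceed both uses at $t$. Only such markers enter $A$ strictly between $t$ and $t'$, because the nodes acting then were initialized at $t$.

If no old marker enters at $t$, the computation named in the claim survives until $t'$ and still has use below all live new markers. Suppose an old marker enters at $t$. It lies outside $\hat a$ or outside $\hat a'$, so one computation survives until $t'$. The new markers live at the start of $t$ have lower priority and are cancelled, so this computation has use below all live new markers at $t'$. In both cases the two sides agree at $t'$, which proves the claim. So the value found at stage $s$ is the true value.
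\end{proof}

Now fix a computable $L_0\subseteq L$ closed under meets, and let $S=L_0\cup\{0,1\}$. Suppose column $n$ was chosen by an $R_{b,d,e}$-strategy in block $l$. Call $n$ \textbf{used} if $b\notin S$ and $d\leq a$ for every first coordinate $a$ of $N_0,\dots,N_l$ with $a\in S$ and $a\geq b$. If $n$ is used and is completed at stage $s$ with height $k$, put $\rho(n,k')=s$ for all $k'\leq k$. Leave $\rho$ undefined elsewhere. Then $\rho$ is partial $C$-computable. Let $r$ and $H$ be given by Lemma \ref{clock}.

\begin{lemma}[Main Verification Lemma]\label{verify}
For $a\in K$, the set $D_a$ is tame for $r$ if and only if $a\in S$.
\end{lemma}

\begin{proof}
Let $a\in S$, and let $p=\Phi_j^{D_a}$ be total, read as a function of pairs. Let $\tau$ be the $N_{a,a,j,j}$-strategy on the true path. Then $\tinf$ is on the true path, so nodes of higher priority than $\tinf$ choose only finitely many columns. We ignore those columns. Let $f(n)$ exceed the first $\tinf$-stage after stage $n$, and also every stage at which an element of $\hat a$ below $n$ enters $A$. Then $f\leq_T D_a$.

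Let $n$ be a used column of height $k$, completed by an $R_{b,d,e}$-strategy $\alpha$. It suffices to show that either $k<f(n)$, or $p(n,k')<\rho(n,k')$ for all $k'\leq k$. Note that $n$ was chosen before stage $n$. There are three cases.
\begin{itemize}
\item[(1)] $\alpha$ is to the right of $\tinf$. It is initialized at the first $\tinf$-stage after stage $n$, so $k<f(n)$.
\item[(2)] $\alpha\supseteq\tinf$ and $a\geq b$. Since $n$ is used, $d\leq a$. The marker $x<n$ lies in $\hat d\subseteq\hat a$ and enters $A$ at stage $k$. So $k<f(n)$.
\item[(3)] $\alpha\supseteq\tinf$ and $a\not\geq b$. Then $a=a_t$ for some $t$. At the stage $s$ of Step $3_t$, the computations $p(n,k')[s]$ converge for all $k'\leq k$. If they are correct, then $p(n,k')<s\leq\rho(n,k')$. Otherwise an element of $\hat a$ below $s$ enters $A$ at a stage $\geq s>k$. It is not $y_t$, which lies outside $\hat a$. It is not a marker chosen from stage $s$ on, and the live markers of lower priority are cancelled at $s$. So it is a marker of higher priority that was live at $s$. That marker was chosen before $n$ was, since otherwise $\alpha$ would have been initialized. It is therefore less than $n$, and $k<f(n)$.
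\end{itemize}
Thus $D_a$ is tame.

Now let $b\notin S$. Let $F(s)$ be the maximum of $s$ and all stages at which a marker in $\hat b$, chosen by the end of stage $s$, enters $A$. Then $F$ is nondecreasing and $F\leq_T D_b$. Suppose an $R_{b,d,e}$-strategy completes column $n$ with height $k$. By induction on $t$, Step $3_t$ takes place by stage $F^t(k)$, where $F^t$ is the $t$th iterate. As $m<n$, the column is complete by stage $F^n(k)$.

Define $p(n,k)=r(n,k)$ if $n$ is used and has been completed with height $k$ by stage $F^n(k)$. Put $p(n,k)=0$ otherwise. Then $p$ is total and $D_b$-computable.

Let $\Phi_e^{D_b}$ be total, and take any $l\geq e$ with $b\in K_l$. Let $d$ be the meet of $1$ and all first coordinates $a$ of $N_0,\dots,N_l$ with $a\in S$ and $a\geq b$. Then $d\in S\cap K_l$ and $d\geq b$, so $d>b$. Let $\alpha$ be the $R_{b,d,e}$-strategy of block $l$ on the true path, and let $n$ be the column it chooses after its last initialization. This column is used. The wait in Step 2 ends because $\Phi_e^{D_b}(n)\!\downarrow$. The waits in Step 3 end because each relevant $\ell(\tau,s)$ increases at every $\alpha$-stage. So $n$ is completed, with some height $k$.

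The computation seen in Step 2 is correct, because $x\notin\hat b$ and every number entering $A$ afterwards exceeds $k$. Hence $k>\Phi_e^{D_b}(n)$ and $p(n,k)=r(n,k)$. Different $l$ give different columns $n$, so $D_b$ is not tame.
\end{proof}

By Lemmas \ref{clock} and \ref{verify}, $\A(H)$ realizes $S$ along $h$. In particular $\mathbf{c}=h(0)$ is in its spectrum, and Lemma \ref{graphs} turns it into a graph. The construction of $A$ did not depend on $L_0$. Taking $L_0=\{b\}$ shows that $h$ is injective on $L$. Taking $L_0=\emptyset$ shows that $h(0)<h(b)<h(1)\leq\mathbf{c}'$ for all $b\in L$. This proves Theorem \ref{main}. \qed

\section{Proofs of Corollary \ref{usl} and Theorem \ref{iff}}\label{meets}

\begin{proof}[Proof of Corollary \ref{usl}]
Let $U$ be a computable upper semilattice. Let $L$ consist of the upward closures of the nonempty finite subsets of $U$, ordered by reverse inclusion. These sets are closed under union and intersection, so $L$ is a distributive lattice whose meet is union. Representing each set by its minimal elements makes $L$ computable. Sending $u$ to its upward closure embeds $U$ in $L$ and preserves joins.

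For computable $U_0\subseteq U$, let $L_0$ consist of the members of $L$ whose minimal elements all lie in $U_0$. Then $L_0$ is computable and closed under meets, and its preimage in $U$ is $U_0$. Apply Theorem \ref{main}.

A computable partial order embeds, with computable range, in the upper semilattice of its finitely generated downward closed sets. So this case follows as well.
\end{proof}

The next proof counts simultaneous changes of two oracles, a device that goes back to Lachlan \cite{Lac66}.

\begin{lemma}\label{closed}
Let $\A$ be a computable structure with c.e.\ orbit relation. If $\mathbf{x}_0,\mathbf{x}_1\in\Spec(\A)$ are c.e.\ and have meet $\mathbf{z}$ in the c.e.\ degrees, then $\mathbf{z}\in\Spec(\A)$.
\end{lemma}

\begin{proof}
Let $\B$ be a $\mathbf{z}$-computable copy of $\A$. For $i=0,1$, fix a c.e.\ set $X_i\in\mathbf{x}_i$ and an isomorphism $\Psi_i^{X_i}:\B\to\A$. Given a tuple $\bar b$, let $s_0<s_1<\cdots$ be the stages $s$ at which both computations $\Psi_i^{X_i}(\bar b)[s]$ converge and the pair of values has been enumerated into the orbit relation. All sufficiently large stages qualify. Call $t$ \emph{critical} if both computations present at $s_t$ are destroyed by stage $s_{t+1}$.

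Each $X_i$ can find a $t$ at which its own computation is correct, and no $t'\geq t$ is critical. So the c.e.\ set
\[
E=\{\langle\bar b,m\rangle:\text{more than $m$ numbers are critical for $\bar b$}\}
\]
is computable in both $X_0$ and $X_1$, and hence in $\mathbf{z}$. Using $E$, find $t$ beyond all critical numbers. From $s_t$ on, one of the two values survives each step. So all later values lie in one orbit, which is that of $\Psi_0^{X_0}(\bar b)$.

Thus $\mathbf{z}$ computes, for each $\bar b$, a tuple $\bar a$ with $(\B,\bar b)\cong(\A,\bar a)$. Since orbits are c.e., $\mathbf{z}$ enumerates all such pairs $(\bar b,\bar a)$. A back-and-forth argument gives a $\mathbf{z}$-computable isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Necessity is Lemma \ref{closed}. For sufficiency, take the structure $\A(H)$ from Section \ref{proof} with $\mathbf{c}=\mathbf{0}$. Its orbit relation is c.e.\ by Lemma \ref{criterion}.
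\end{proof}

\section{Proofs of Theorems \ref{convex}, \ref{given} and \ref{zero}}\label{prescribed}

\subsection{Proof of Theorem \ref{convex}}
By the proof of Corollary \ref{usl}, it suffices to treat a computable distributive lattice $K$ as in Lemma \ref{represent}. We enumerate a new c.e.\ set $A$, put $D_b=A\cap\hat b$, and meet the following requirements.
\begin{itemize}
\item[$P$:] $D_b\neq\Phi_e^{D_a}$, for each $b\not\leq a$ and each $e$.
\item[$Q$:] If $\B=\Phi^{D_b}$ is a graph, $\A$ is a computable graph, and $\Psi^A:\B\to\A$ is an isomorphism, then $\B$ is $D_b$-computably isomorphic to a computable graph.
\end{itemize}
There is one $Q$-requirement for each $b$, each pair of functionals $\Phi,\Psi$, and each index for $\A$.

These requirements suffice. The $P$-requirements make $b\mapsto\deg D_b$ an embedding. Let $a\leq b\leq d$, and let $\A$ be computably categorical relative to $D_a$ and $D_d$. By Lemma \ref{graphs}, assume $\A$ is a graph. Any $D_b$-computable copy $\B$ of $\A$ is $D_d$-computably, and so $A$-computably, isomorphic to $\A$. By $Q$, it is $D_b$-computably isomorphic to a computable graph. That graph is $D_a$-computably isomorphic to $\A$. So $\A$ is computably categorical relative to $D_b$.

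\smallskip
\textbf{Construction.} We use a tree with the conventions of Section \ref{proof} and no oracle. A $P$-strategy has one outcome. It first acts by choosing a large marker $x\in\hat b\setminus\hat a$. If later $\Phi_e^{D_a}(x)[s]\!\downarrow=0$, it acts again by enumerating $x$. As usual, the $P$-strategies on the true path succeed.

A $Q$-strategy $\tau$ never ends a stage, and it starts afresh when initialized. It takes outcome $\infty$ at its \textbf{expansionary} stages $s_0<s_1<\cdots$ and outcome $w$ otherwise. At $s_t$ it defines a number $n_t$, a graph $\M_t$ on $[0,n_t)$, and an isomorphism $g_t$ from $\M_t$ onto $\B[s_t]\restriction n_t$. Its first stage is $s_0$, with $n_0=0$.

If a marker in $\hat b$ enters $A$ at stage $s_t$, it belongs to an extension of $\tinf$ and was chosen at some stage $s_u$ with $u<t$. In this case put $u(t)=u$. Otherwise put $u(t)=t$. The stage $s_{t+1}$ is the next $\tau$-stage $s$ at which, for some $n$ with $n_t<n\leq s$,
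\begin{itemize}
\item[(i)] $\B[s]\restriction n$ is defined and $\Psi^A[s]$ is seen to embed it in $\A$, and
\item[(ii)] some embedding of $\M_t$ into $\B[s]\restriction n$ extends $g_{u(t)}$.
\end{itemize}
Put $n_{t+1}=n$, and extend the embedding in (ii) to a permutation $g_{t+1}$ of $[0,n)$. Let $\M_{t+1}$ be the pullback of $\B[s]\restriction n$ along $g_{t+1}$. It extends $\M_t$.

\smallskip
\textbf{Verification.} Let $\tau$ be on the true path, work after its last initialization, and assume the hypothesis of its requirement.

Suppose a marker chosen at $s_u$ is still live at the start of $s_t$, where $t>u$. Every number that entered $A$ in between came from a strategy of lower priority, and so was chosen after $s_u$. Thus the computations in (i) at $s_u$ are intact at $s_t$. Also $u(t')\geq u$ for $u\leq t'<t$, so $g_t\supseteq g_u$ by induction on $t$. In particular, $g_t$ and $g_{t+1}$ both extend $g_{u(t)}$.

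We claim that there are infinitely many expansionary stages. Suppose $s_t$ is the last. All numbers entering $A$ after $s_t$ exceed $s_t$. If $u(t)=t$, then $\B[s_t]\restriction n_t$ is correct, so $g_t$ embeds $\M_t$ in $\B$. If $u(t)=u<t$, then the marker entering at $s_t$ exceeds $s_u$, so $\Psi^A[s_t]\restriction n_u$ is correct. In that case
\[
(\Psi^A)^{-1}\circ\Psi^A[s_t]\circ g_t
\]
embeds $\M_t$ in $\B$ and extends $g_u$. Either way, (i) and (ii) hold at all sufficiently large stages, a contradiction.

So $\M=\bigcup_t\M_t$ is a computable graph. Fix $u$. For $t\geq u$, we have $u(t)<u$ only if a marker in $\hat b$ chosen before $s_u$ enters $A$ at $s_t$. There are finitely many such markers, so $D_b$ computes a point after which $u(t)\geq u$ always holds. From then on, $g_t$ and $g_t^{-1}$ do not change on $[0,n_u)$. Hence $\lim_t g_t$ is a $D_b$-computable permutation of $\omega$. Since $\B[s_t]$ converges pointwise to $\B$, this permutation is an isomorphism $\M\to\B$. \qed

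\subsection{Proof of Theorem \ref{given}}
Fix c.e.\ sets $X_i\in\mathbf{x}_i$. We build two structures by Lemma \ref{clock}. Their disjoint union, with the parts named by unary relations, has as its spectrum the intersection of the two spectra. Lemma \ref{graphs} then gives $\G$.

\smallskip
\textbf{The first structure} has spectrum $\{\mathbf{y}:\mathbf{y}\geq\mathbf{x}_m\}$. Take $C=\emptyset$, and let $\rho(n,k)=0$ if some number below $n$ enters $X_m$ at a stage $\geq k$. Leave $\rho$ undefined otherwise. Any $Z\geq_T X_m$ can bound the domain of $r$ in each column, and so is tame. Conversely, let $p(n,k)=r(n,k)$ if a number below $n$ enters $X_m$ at stage $k$, and $p(n,k)=0$ otherwise. This $p$ is computable. If $f$ witnesses tameness for $p$, then $X_m\restriction n$ has settled by stage $f(n)$ for almost all $n$. So $X_m\leq_T f$.

\smallskip
\textbf{The second structure.} Let $\delta_j^X$ be the least input on which $\Phi_j^X$ diverges, or $\infty$ if there is none. A \textbf{guess} is a finite sequence $\alpha$ from $\omega\cup\{\infty\}$. It is \textbf{correct} for $X$ if $\alpha(j)=\delta_j^X$ for all $j<|\alpha|$. Say that $k$ \textbf{passes} $(\alpha,X)$ if for every $j<|\alpha|$:
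\begin{itemize}
\item if $\alpha(j)=\infty$, then $\Phi_j^X$ converges on all inputs $\leq k$;
\item if $\alpha(j)<\infty$, then $\Phi_j^X$ converges on all inputs $<\alpha(j)$, and $\Phi_j^X(\alpha(j))$ does not halt within $k$ steps.
\end{itemize}
This condition is c.e.\ in $X$ and closed downward in $k$. If $\alpha$ is correct, every $k$ passes.

Given the correct guess of some length, $X$ can bound the passing $k$ for each incorrect $\alpha$ of that length. To do so, pick $j$ with $\alpha(j)\neq\delta_j^X$. If $\alpha(j)<\delta_j^X$, the running time of $\Phi_j^X(\alpha(j))$ is a bound. If $\alpha(j)>\delta_j^X$, then $\delta_j^X$ is a bound.

Fix an effective injective coding of finite sequences of guesses by numbers. Computably identify the columns $n$ with the sequences $(\alpha_1,\dots,\alpha_m)$ in which, for each $i<m$, the length $|\alpha_{i+1}|$ is the code of $(\alpha_1,\dots,\alpha_i)$. If $k$ passes $(\alpha_i,X_i)$ for every $i$, put
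\[
\rho(n,k)=\max\bigl(\{0\}\cup\{\Phi_j^{X_i}(k)+1:\alpha_i(j)=\infty\}\bigr).
\]
Leave $\rho$ undefined otherwise, and apply Lemma \ref{clock} with $C=X_1$.

We show that $X_i$ is tame. Given $p\leq_T X_i$, choose a total $\Phi_j^{X_i}$ with $\Phi_j^{X_i}(k)\geq p(n,k)$ for all $n\leq k$. We define $f(n)$ by cases.
\begin{itemize}
\item[(1)] $|\alpha_i|>j$ and $\alpha_i(j)=\infty$. Take $f(n)=n$.
\item[(2)] $|\alpha_i|>j$ and $\alpha_i(j)<\infty$. Take $f(n)$ above the running time of $\Phi_j^{X_i}(\alpha_i(j))$.
\item[(3)] $|\alpha_i|\leq j$. There are finitely many possibilities for $(\alpha_1,\dots,\alpha_{i-1},|\alpha_i|)$. Each has exactly one continuation in which $\alpha_i,\dots,\alpha_m$ are all correct for their oracles. These finitely many columns are our exceptions, and we take them as parameters. Comparing any other column with them, we find its first incorrect guess $\alpha_l$ with $l\geq i$, together with the correct guess of the same length. Take $f(n)$ above all $k$ passing $(\alpha_l,X_l)$, using $X_l\leq_T X_i$.
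\end{itemize}
So $X_i$ is tame. The same argument applies to any $X_i$-dominated $Z\geq_T X_i$, since it uses only that $p$ is majorized by an $X_i$-computable function.

Finally, suppose $Z$ computes a function $g$ that no $X_1$-computable function dominates, and let $p(n,k)=g(k)$. In infinitely many columns $n$ all the guesses are correct. For each such $n$, the function $k\mapsto r(n,k)$ is total and $X_1$-computable, so $p(n,k)\geq r(n,k)$ for infinitely many $k$. Thus $Z$ is not tame. \qed

\begin{proof}[Proof of Corollary \ref{chains}]
We use the following result of Miller and Martin \cite{MM68}. If $W\leq_T Y\leq_T W'$, then $Y$ computes a function $g$ such that $Y\leq_T W\oplus g^*$ for every $g^*$ dominating $g$.

With $W=\emptyset$, it shows that every $\mathbf{x}_1$-dominated degree $\leq\mathbf{0}'$ is $\leq\mathbf{x}_1$. So in Theorem \ref{given}, the degrees $\leq\mathbf{0}'$ in $\Spec(\G)$ all lie in $[\mathbf{x}_m,\mathbf{x}_1]$. This gives (2) and the sufficiency in (1). The necessity in (1) is Theorem \ref{convex}. For (3), take $m=1$, $\mathbf{x}_1=\mathbf{0}'$ and $W=\emptyset'$.
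\end{proof}

\subsection{Proof of Theorem \ref{zero}}
We use Lemma \ref{criterion} directly. As in the theorem of Slaman \cite{Sla98} and Wehner \cite{Weh98}, a noncomputable oracle will escape computable opponents by playing its own initial segments.

Identify the columns $n$ with guesses $\alpha$ for the empty oracle. Write $\phi_j=\Phi_j^\emptyset$ and $\delta_j=\delta_j^\emptyset$, and read the outputs of $\phi_j$ as elements of $V$. Recursively, call level $k$ \textbf{active} in column $n$ if for every $j<|\alpha|$:
\begin{itemize}
\item if $\alpha(j)<\infty$, then $\alpha(j)$ is the least $x$ with $\phi_j(x)[k]\!\uparrow$;
\item if $\alpha(j)=\infty$, then $\phi_j(x)[k]\!\downarrow$ for all $x\leq n$, and for all $x\leq\langle n,k'\rangle$ with $k'<k$ active.
\end{itemize}
Being active is decidable. If $k$ is not active, let $H_{n,k}=V$. If $k$ is active, let $H_{n,k}$ be generated by those values $\phi_j(\langle n,k\rangle)$ that converge and have $\alpha(j)=\infty$. This group has dimension at most $|\alpha|$ over the two-element field. We know it completely once we reach a later active level.

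Let $v=\phi_j$ be total and admissible. We bound its errors computably. Suppose first that $|\alpha|>j$. If $\alpha(j)=\infty$, the column has no errors. If $\alpha(j)<\infty$, its active levels precede the stage at which $\phi_j(\alpha(j))$ converges.

Now suppose $|\alpha|\leq j$, and take $\delta_0,\dots,\delta_j$ as parameters. If $\alpha(i)<\delta_i$ for some $i$, the active levels precede the stage at which $\phi_i(\alpha(i))$ converges. If $\alpha(i)>\delta_i$ for some $i$, there are no active levels, provided $n\geq\delta_i$. Only finitely many columns remain, and admissibility gives bounds for them. So $\A(H)$ is computably categorical.

Let $Y$ be noncomputable. List the active levels of column $n$ as $k_0<k_1<\cdots$. For $e\leq n$, say that $e$ attacks $k_t$ if $\Phi_e^Y(n)$ converges within $k_t$ steps to a value at most $k_t$, and $e$ has attacked no earlier error in this column. Put $v(n,k_t)=\{Y\restriction t\}$ if some $e\leq n$ attacks $k_t$, where strings are coded as numbers. Put $v(n,k)=\emptyset$ in all other cases. Earlier errors can be recognized, so $v\leq_T Y$. Column $n$ has at most $n+1$ errors, so $v$ is admissible.

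Suppose $\Phi_e^Y$ is total and bounds $v$. Take a column $n\geq e$ whose guess $\alpha$ is correct. It has infinitely many active levels. No level attacked by $e$ is an error, so for all $t$ beyond some $t_0$, the string $Y\restriction t$ belongs to
\[
S_t=\{\sigma\in 2^t:\{\sigma\}\in H_{n,k_t}\}.
\]
The sets $S_t$ are uniformly computable. Each has at most $|\alpha|$ members, since distinct singletons are linearly independent. So the sets $Y'$ with $Y'\restriction t\in S_t$ for all $t>t_0$ form a finite $\Pi^0_1$ class containing $Y$. Hence $Y$ is computable, a contradiction. By Lemmas \ref{criterion} and \ref{graphs}, we are done. \qed

\section{Conclusion}

Theorem \ref{iff} does not settle Villano's lattice question for arbitrary structures. A positive answer for a set $L_0$ that is not closed under meets would need a structure whose orbit relation is not c.e. A positive answer to the following question would remove that hypothesis from Theorem \ref{iff}.

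\begin{question}
Suppose a spectrum contains $\mathbf{0}$ and two c.e.\ degrees that have a meet. Must it contain the meet?
\end{question}

For given degrees, Corollary \ref{chains} is a complete answer only for finite chains. Convexity is necessary in every computable partial order by Theorem \ref{convex}, but we do not know when it is sufficient.

\begin{question}
Which subsets of a finite partial order are realized along every embedding into the c.e.\ degrees? In particular, if $\mathbf{x}$ and $\mathbf{y}$ are incomparable c.e.\ degrees, must some spectrum contain both and omit $\mathbf{x}\vee\mathbf{y}$?
\end{question}

\end{document}
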